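\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oC}{\overline C}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{Littelmann paths and the delta Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite Coxeter group and all nonnegative couplings, we prove a positive product formula for the eigenfunctions of the delta Bose gas. It is given by a billiard in the Weyl chamber which is folded at random times. For Weyl groups, its terms are Chern numbers of the spaces of solutions of Horn's problem. We give an application to Brownian motion.
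\end{abstract}
\maketitle

\section{Introduction}

Biane, Bougerol and O'Connell \cite{bbo} showed that Pitman's theorem and Littelmann's path model \cite{littel} rest on the same path transformations, and that these exist for every finite Coxeter group $W$. In \cite{bbo2} they deduced two positivity properties of the functions
$$\chi_z(x)=\frac{\sum_{w\in W}\varepsilon(w)e^{(wz,x)}}{\prod_{\alpha>0}(\alpha,z)},$$
where $x$ lies in the Weyl chamber. Each $\chi_z(x)$ is the Laplace transform of a positive measure, and each product $\chi_z(\lambda)\chi_z(\mu)$ is a positive mixture of the $\chi_z(\nu)$. For a Weyl group these are classical limits of the positivity of weight and tensor multiplicities. For the other Coxeter groups there is no such explanation.

One would like to place these results in a family with parameters. The usual candidates are the Bessel functions of Dunkl theory, whose product formula is listed as an open conjecture in \cite[Remark 3.23]{rv}. We show that both properties hold, for every $W$ and all nonnegative parameters, in another family. It consists of the eigenfunctions
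$$\varphi_z(x)=\frac1{|W|}\sum_{w\in W}\ \prod_{\alpha>0}\Bigl(1+\frac{c_\alpha}{(\alpha,wz)}\Bigr)e^{(wz,x)}$$
of the repulsive delta Bose gas. These are due to Lieb and Liniger \cite{ll} for the symmetric group, and to Gaudin \cite{gaudin} and Gutkin and Sutherland \cite{gs} in general. Their spectral theory is in \cite{ho}. One recovers $\chi_z$ as $c\to\infty$.

Here is the rule. A particle starts at $\lambda$ with a velocity chosen uniformly in $W\mu$, and bounces on the walls of the chamber. While it approaches the hyperplane of a positive root $\beta$, its velocity $v$ may also be replaced by $s_\beta v$, with intensity $c_\beta|(\beta^\vee,v)|\,dt$. We call this a fold. If $m_{\lambda,\mu}$ is the resulting measure on the position at time $1$, then
$$\varphi_z(\lambda)\varphi_z(\mu)=\int\varphi_z(\nu)\,m_{\lambda,\mu}(d\nu),$$
see Theorem \ref{main}. The paths with the largest possible number of folds give Littelmann's rule.

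The other paths also have a geometric meaning. Suppose that $W$ is the Weyl group of a compact group, of rank $r$. Let $M$ be the space of solutions of $A+B=\nu$, with $A$ and $B$ in the orbits of $\lambda$ and $\mu$, modulo the maximal torus, and let $d$ be its complex dimension. We prove that the paths with $r+j$ folds compute $\int_M\omega^jc_{d-j}(M)/j!$, see Theorem \ref{chern}. Hence all these Chern numbers are nonnegative. For Hermitian matrices, the Euler characteristic of $M$ is the number of trajectories from $\lambda$ to $\nu$ with exactly $r$ folds.

Our paths are a continuous version of the Hecke paths of Kapovich and Millson \cite{km} and of the folded galleries of \cite{schwer,ram}. For Weyl groups, $\varphi_z$ is a scaling limit of Hall--Littlewood polynomials \cite{vd}, whose structure constants are nonnegative \cite{parkinson,schwer,ram}. In that case positivity could be approached by a limit. Our proof is direct, and covers $H_3$, $H_4$ and all dihedral groups. It uses the intertwiners of the graded Hecke algebra, whose role in the Bose gas is explained in \cite{ho,eos}. Links of this algebra with Chern classes of flag varieties, and of the Bose gas with moduli spaces, appear in \cite{am,gsh}. In type $A$, other enumerative formulas for Euler characteristics of quiver moduli are in \cite{rsw}.

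Two things are not achieved here. We do not prove the saturation conjecture for the groups of type $E$, which is the main open question about these paths; see Section \ref{sat}. Our extension of Pitman's theorem to finite $c$ is a coupling, and not a formula on paths.

Section 2 defines the paths and Section 3 proves the product formula. Section 4 deals with Horn's problem and Section 5 with Brownian motion. A uniqueness lemma is proved in the appendix.

\section{Folded paths}

\subsection{The eigenfunctions}
Let $W$ be a finite reflection group of a Euclidean space $V$ of dimension $r$, with no nonzero fixed vector. Let $R$ be a root system for $W$, not necessarily crystallographic. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $s_\alpha v=v-(\alpha^\vee,v)\alpha$. Let $R_+$ be the set of positive roots, $N=|R_+|$, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. Let $C$ be the open chamber. We denote by $x^+$ the point of $\oC$ in the orbit of $x$.

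Fix a $W$-invariant function $c:R\to[0,\infty)$, and put
$$\pi(z)=\prod_{\alpha\in R_+}(\alpha,z),\qquad b(z)=\prod_{\alpha\in R_+}\bigl(c_\alpha+(\alpha,z)\bigr),\qquad a(z)=\frac{b(z)}{\pi(z)}.$$
For $x\in\oC$ and $z\in V\otimes\mathbb C$ we have
\begin{equation}\label{phi}
\varphi_z(x)=\frac1{|W|}\sum_{w}a(wz)e^{(wz,x)}=\frac1{|W|\,\pi(z)}\sum_w\varepsilon(w)b(wz)e^{(wz,x)}.
\end{equation}
The last sum is antisymmetric in $z$, so $\varphi_z(x)$ is entire in $z$. At $x=0$ that sum is an antisymmetric polynomial of degree $N$ with leading term $|W|\pi(z)$, hence $\varphi_z(0)=1$. Clearly $\Delta\varphi_z=(z,z)\varphi_z$. Grouping the terms $w$ and $s_{\alpha_i}w$ gives
\begin{equation}\label{robin}
\partial_{\alpha_i}\varphi_z(x)=c_{\alpha_i}\varphi_z(x)\qquad\text{if }(\alpha_i,x)=0.
\end{equation}

\subsection{Folded paths in $V$}
Let $\mu\in\oC$. For $v\in W\mu$ and $\beta\in R_+$ put
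$$q_\beta(v)=c_\beta\max\bigl(0,-(\beta^\vee,v)\bigr),\qquad \ell(v)=\#\{\beta\in R_+:(\beta,v)<0\}.$$
The number $\ell(v)$ is the least length of an element $w$ with $v=w\mu$. If $(\beta,w\mu)<0$, then $w^{-1}\beta$ is negative and $s_\beta w$ is shorter than $w$. Therefore
\begin{equation}\label{length}
(\beta,v)<0\quad\Longrightarrow\quad\ell(s_\beta v)<\ell(v).
\end{equation}

\begin{definition}
A folded path of shape $\mu$ is given by $v_0\in W\mu$, times $0<t_1<\dots<t_k<1$ and positive roots $\beta_1,\dots,\beta_k$. It starts at $0$ with velocity $v_0$, and at time $t_j$ its velocity changes from $v_{j-1}$ to $v_j=s_{\beta_j}v_{j-1}$. We give these paths the measure
$$\frac1{|W\mu|}\prod_{j=1}^kq_{\beta_j}(v_{j-1})\,dt_j,$$
summed over $k$, $v_0$ and the $\beta_j$. We denote by $E_\mu$ the image of this measure under the position at time $1$.
\end{definition}

By (\ref{length}), only $k\le N$ contributes. Thus $E_\mu$ is a finite positive measure, carried by the convex hull of $W\mu$.

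\subsection{Folded paths in the chamber}
For $x\in\oC$ and $v\in W\mu$, let $\Theta_t(x,v)$ be the position and the right derivative at time $t$ of the path $t\mapsto(x+tv)^+$. This is the billiard flow of $\oC$. The velocity changes finitely many times, possibly at $t=0$. At a point $y$, the change is a succession of simple reflections which fix $y$, each of which lowers $\ell$.

\begin{definition}
A trajectory of shape $\mu$ starting at $\lambda\in\oC$ is given by the same data $v_0,t_j,\beta_j$. It starts from $(\lambda,v_0)$ and follows the billiard flow, except that at time $t_j$ its current velocity $v_j^-$ is replaced by $s_{\beta_j}v_j^-$. We give the trajectories the measure
$$\frac1{|W\mu|}\prod_{j=1}^kq_{\beta_j}(v_j^-)\,dt_j,$$
and denote by $m_{\lambda,\mu}$ its image under the position at time $1$.
\end{definition}

The number $k$ of folds does not include the reflections on the walls. Again $k\le N$, and $m_{\lambda,\mu}$ is a finite positive measure on $\oC$, carried by the ball of centre $\lambda$ and radius $|\mu|$.

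We shall use the following expression for this measure. For a function $F$ on $\oC\times W\mu$, put
$$\Theta_tF=F\circ\Theta_t,\qquad JF(x,v)=\sum_{\beta\in R_+}q_\beta(v)F(x,s_\beta v),$$
$$U_tF=\sum_{k=0}^N\int_{0<t_1<\dots<t_k<t}\Theta_{t_1}J\Theta_{t_2-t_1}J\cdots J\Theta_{t-t_k}F\ dt_1\cdots dt_k.$$
Write $\langle\,\cdot\,\rangle$ for the mean over $v\in W\mu$. If $f$ depends only on $x$, then
\begin{equation}\label{mU}
\int f\,dm_{\lambda,\mu}=\langle U_1f(\lambda,\cdot)\rangle.
\end{equation}

\section{The product formula}

\subsection{Statement}
\begin{theorem}\label{main}
For every finite Coxeter group, every $c\ge0$, all $\lambda,\mu\in\oC$ and all $z\in V\otimes\mathbb C$, one has
\begin{align}
\varphi_z(\mu)&=\int_Ve^{(z,y)}\,E_\mu(dy),\label{laplace}\\
\varphi_z(\lambda)\varphi_z(\mu)&=\int_{\oC}\varphi_z(\nu)\,m_{\lambda,\mu}(d\nu).\label{product}
\end{align}
\end{theorem}

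We shall exhibit an explicit solution of the transport equation of the trajectories. The point is that the coefficients $a(wz)$ are exactly those which make it compatible with reflection on the walls.

\subsection{Two lemmas}
Let $A_z$ be the operator on functions on $W\mu$ given by
$$A_zF(v)=(z,v)F(v)+\sum_{\beta\in R_+}q_\beta(v)F(s_\beta v),$$
and let $G_z(t,\cdot)=e^{tA_z}1$. Expanding the exponential in powers of the second term of $A_z$ gives
\begin{equation}\label{GE}
\langle G_z(1,\cdot)\rangle=\int e^{(z,y)}E_\mu(dy).
\end{equation}

\begin{lemma}\label{inter}
({\it i}) The mean $\langle G_z(t,\cdot)\rangle$ is a $W$-invariant function of $z$.

({\it ii}) If $s$ is a simple reflection and $\pi(z)\ne0$, then the function
$$v\mapsto a(z)G_z(t,v)+a(sz)G_{sz}(t,v)$$
is invariant under $v\mapsto sv$.
\end{lemma}
Proof. Let $\alpha$ be the simple root of $s$. Put $\sigma F(v)=F(sv)$, and let $H$ be multiplication by $(\alpha^\vee,v)$. The reflection $s$ permutes $R_+\setminus\{\alpha\}$, and $q_\beta(sv)=q_{s\beta}(v)$ on this set. Moreover $q_\alpha(sv)-q_\alpha(v)=c_\alpha(\alpha^\vee,v)$. Hence
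$$\sigma A_z\sigma=A_{sz}+c_\alpha H\sigma.$$
We also have $A_z-A_{sz}=(\alpha,z)H$. Eliminating $H$, we get
$$\bigl((\alpha,z)\sigma-c_\alpha\bigr)A_z=A_{sz}\bigl((\alpha,z)\sigma-c_\alpha\bigr).$$
The same relation holds for the exponentials. Applied to the constant function $1$, it gives
\begin{equation}\label{key}
\bigl((\alpha,z)\sigma-c_\alpha\bigr)G_z=\bigl((\alpha,z)-c_\alpha\bigr)G_{sz}.
\end{equation}
Taking means shows that $\langle G_z\rangle=\langle G_{sz}\rangle$ when $(\alpha,z)\neq c_\alpha$, hence for all $z$. This proves ({\it i}).

Now apply $1-\sigma$ to (\ref{key}). We obtain
$$\bigl((\alpha,z)+c_\alpha\bigr)(1-\sigma)G_z+\bigl((\alpha,z)-c_\alpha\bigr)(1-\sigma)G_{sz}=0.$$
The numbers $a(z)$ and $a(sz)$ are obtained by multiplying $(\alpha,z)+c_\alpha$ and $(\alpha,z)-c_\alpha$ by one common factor. This proves ({\it ii}). \fin

\begin{lemma}\label{duhamel}
Let $u(t,x,v)$ be smooth in $(t,x)\in\mathbb R\times V$, for $v\in W\mu$. Assume that
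$$\partial_tu=\partial_vu+Ju,$$
where $\partial_v$ is the derivative in $x$ in the direction $v$. Assume also that $u(t,x,v)=u(t,x,s_{\alpha_i}v)$ whenever $(\alpha_i,x)=0$. Then $u(t,\cdot)=U_tu(0,\cdot)$ on $\oC\times W\mu$ for all $t\ge0$.
\end{lemma}
Proof. Consider the function $s\mapsto u(t-s,\Theta_s(x,v))$ on $[0,t]$. By the second assumption it is continuous, and its value at $s=0$ is $u(t,x,v)$. By the first, its derivative between two reflections is $-Ju(t-s,\Theta_s(x,v))$. Therefore
$$u(t,\cdot)=\Theta_tu(0,\cdot)+\int_0^t\Theta_sJu(t-s,\cdot)\,ds.$$
We iterate this identity. After $N+1$ steps the remainder vanishes, by (\ref{length}). \fin

\subsection{End of proof of Theorem \ref{main}}
By continuity we may assume that $\pi(z)\ne0$. Put
$$u(t,x,v)=\frac1{|W|}\sum_{w\in W}a(wz)\,e^{(wz,x)}\,G_{wz}(t,v).$$
Each term satisfies the differential equation of Lemma \ref{duhamel}. If $(\alpha_i,x)=0$, the terms $w$ and $s_{\alpha_i}w$ have the same exponential factor, so Lemma \ref{inter} ({\it ii}) gives the condition on the walls. Since $u(0,x,v)=\varphi_z(x)$, we get $u(1,\cdot)=U_1\varphi_z$.

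Take the mean over $v$ at $x=\lambda$. By (\ref{mU}) and Lemma \ref{inter} ({\it i}),
\begin{equation}\label{almost}
\int\varphi_z\,dm_{\lambda,\mu}=\varphi_z(\lambda)\,\langle G_z(1,\cdot)\rangle.
\end{equation}
A trajectory starting at $0$ is at once given the velocity $\mu$, after which no fold is possible. Hence $m_{0,\mu}=\delta_\mu$. Since $\varphi_z(0)=1$, the case $\lambda=0$ of (\ref{almost}) reads $\langle G_z(1,\cdot)\rangle=\varphi_z(\mu)$. Together with (\ref{GE}) this is (\ref{laplace}), and then (\ref{almost}) is (\ref{product}). \fin

\subsection{A convolution on the chamber}
By (\ref{laplace}), $\varphi_0\ge1$. The function $\psi_z(x)=\varphi_z(x)/\varphi_0(x)$ is the Laplace transform of the probability measure
$$Q_x=E_x/\varphi_0(x).$$
In particular $|\psi_{iy}|\le1$ for $y\in V$. The next lemma is proved in the appendix.

\begin{lemma}\label{unique}
Let $m$ be a signed measure on $\oC$ such that $|m|$ has all exponential moments. If $\int\varphi_z\,dm=0$ for all $z$, then $m=0$.
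\end{lemma}

\begin{cor}\label{conv}
The formula
$$\delta_\lambda*\delta_\mu=\frac{\varphi_0(\nu)\,m_{\lambda,\mu}(d\nu)}{\varphi_0(\lambda)\varphi_0(\mu)}$$
defines a commutative and associative convolution of probability measures on $\oC$, with unit $\delta_0$. It is weakly continuous in $(\lambda,\mu)$, and one has $\int\psi_z\,d(\delta_\lambda*\delta_\mu)=\psi_z(\lambda)\psi_z(\mu)$.
\end{cor}
Proof. The last identity is (\ref{product}), and its case $z=0$ shows that the mass is $1$. By Lemma \ref{unique}, a compactly supported measure is determined by the integrals of the $\psi_z$. The supports are locally bounded in $(\lambda,\mu)$, so continuity follows. So do commutativity and associativity, first for Dirac masses and then by integration. \fin

\subsection{Relation with Littelmann's rule}
Let $c$ be the constant $\tau$, and let $\lambda,\mu\in C$. Then $m_{\lambda,\mu}=\sum_k\tau^km^{(k)}_{\lambda,\mu}$, where $k$ is the number of folds. The coefficient of $\tau^N$ in $\varphi_z$ is $\chi_z/|W|$. So the coefficient of $\tau^{2N}$ in (\ref{product}) gives
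$$\chi_z(\lambda)\chi_z(\mu)=|W|\int\chi_z\,dm^{(N)}_{\lambda,\mu}.$$
Along a trajectory with $N$ folds, $\ell$ decreases by one at each fold, and there is no reflection. Its velocities run through a maximal chain of the Bruhat order, and it stays in the chamber without help from the walls. This is the continuous form of Littelmann's rule, and we recover the positivity found in \cite{bbo2}.

\section{Horn's problem}

\subsection{Trajectories with $r$ folds}
In this section $c$ is the constant $\tau$, and $\lambda_1,\dots,\lambda_n\in C$ with $n\ge2$. A trajectory now starts at $\lambda_1$ and is a succession of trajectories of shapes $\lambda_2,\dots,\lambda_n$. Each part starts where the previous one ends, with a new initial velocity, and the measures of the parts are multiplied. Let $m=\sum_k\tau^km^{(k)}$ be the measure of the endpoint, where $k$ is the total number of folds. Theorem \ref{main} gives
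\begin{equation}\label{nfold}
\varphi_z(\lambda_1)\cdots\varphi_z(\lambda_n)=\int\varphi_z\,dm.
\end{equation}
The operator $b(-\partial)=\prod_{\alpha\in R_+}(\tau-\partial_\alpha)$ acts on polynomials in $\tau$ whose coefficients are distributions.

\begin{lemma}\label{D}
The function $|W|^n\pi(z)\varphi_z(\lambda_1)\cdots\varphi_z(\lambda_n)$ is the Laplace transform of a compactly supported distribution $\mathcal D$ on $V$. On $C$ one has
$$\mathcal D=|W|^{n-1}\,b(-\partial)\,m.$$
\end{lemma}
Proof. By (\ref{phi}) and (\ref{nfold}), the function equals
$$|W|^{n-1}\sum_w\varepsilon(w)\,b(wz)\int e^{(wz,\nu)}m(d\nu).$$
The term $w$ is the transform of a distribution carried by $w^{-1}\oC$. Only $w=1$ contributes on $C$. \fin

Consider a trajectory with folds $\beta_1,\dots,\beta_k$, none of them made on a wall. Let $\gamma_j$ be the image of $\beta_j$ under all the reflections on the walls which come after the $j$th fold. Fix a Lebesgue measure on $V$, and compute determinants with respect to it.

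\begin{prop}\label{euler}
For $\nu\in C$ outside a finite union of hyperplanes, only finitely many trajectories with $r$ folds end at $\nu$, and the density of $|W|^{n-1}m^{(r)}$ at $\nu$ is
$$e(\nu)=\sum\frac1{|\det(\gamma_1,\dots,\gamma_r)|},$$
the sum being over these trajectories.

Moreover, remove from $C$ the hyperplanes $w_1\lambda_1+\dots+w_n\lambda_n+L$, where $w_i\in W$ and $L$ is a hyperplane spanned by roots. On each remaining component, every $m^{(k)}$ has a polynomial density, and that of $m^{(r)}$ is constant.
\end{prop}
Proof. Fix the initial velocities and the roots $\beta_j$. The endpoint is a piecewise affine function of the fold times, and the weight is piecewise constant. Delaying the $j$th fold by $dt$ displaces the next part of the trajectory by $(\beta_j^\vee,v_j^-)\beta_j\,dt$. A later fold leaves this displacement unchanged, and a reflection on a wall reflects it. So the derivative of the endpoint in $t_j$ is $(\beta_j^\vee,v_j^-)\gamma_j$.

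For $k=r$, the pieces on which the $\gamma_j$ are dependent, and the boundaries of all the pieces, are mapped into finitely many hyperplanes. On the other pieces, the factors $|(\beta_j^\vee,v_j^-)|$ of the Jacobian cancel those of the weight. This gives the formula for $e(\nu)$.

By (\ref{phi}), the transform of $\mathcal D$ is a sum of terms $p(z)e^{(z,y)}\pi(z)^{1-n}$, where $p$ is a polynomial and $y=\sum w_i\lambda_i$. For $z\in C$, the function $\pi(z)^{1-n}$ is the Laplace transform of the multivariate spline associated with the negative roots, each taken $n-1$ times. This spline is polynomial on each component of the complement of the hyperplanes spanned by roots \cite{dcp}. Hence $\mathcal D$ is polynomial on each of the components in the statement.

The operator $b(-\partial)$ is monic in $\tau$. So Lemma \ref{D} expresses $m^{(k)}$ through $\mathcal D$ and derivatives of the $m^{(k')}$ with $k'>k$. By descending induction, every $m^{(k)}$ is polynomial on each component. The density $e$ takes finitely many values, so it is constant there. \fin

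\subsection{Twisted Duistermaat--Heckman distributions}
Now let $R$ be the root system of a compact connected semisimple group $K$ of adjoint type, with maximal torus $T$. Identify $V$ with $\mathfrak t$ and $\mathfrak t^*$, and normalize Lebesgue measure by the root lattice $Q$. Let $X_\lambda$ be the coadjoint orbit of $\lambda\in C$, with its K\"ahler form $\omega$ and moment map $\Phi$. We normalize equivariant forms so that the equivariant Euler class at the fixed point $\lambda$ is $\pi(z)$, and $\int_{X_\lambda}e^{\omega+(\Phi,z)}=\chi_z(\lambda)$.

Let $X$ be a compact Hamiltonian $K$-manifold. The cross-section $Y=\Phi^{-1}(C)$ is a Hamiltonian $T$-manifold. An equivariant cohomology class $\kappa$ on $Y$ defines a distribution on $C$ by
$$\mathrm{DH}_Y(\kappa):\ f\mapsto\int_Ye^\omega\,\bigl(\kappa(\partial)f\bigr)\circ\Phi.$$
Multiplying $\kappa$ by a polynomial $p(z)$ applies $p(-\partial)$ to this distribution. We use two standard facts, see \cite{jk,woodward}.

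\smallskip
(a) For $\kappa\in H_K^*(X)$, the function $\pi(z)\int_X\kappa(z)e^{\omega+(\Phi,z)}$ is the Laplace transform of a compactly supported distribution, whose restriction to $C$ is $\mathrm{DH}_Y(\kappa|_Y)$.

(b) On the set of regular values $\nu\in C$, the distribution $\mathrm{DH}_Y(\kappa)$ is the function $\int_{M_\nu}\kappa_\nu\,e^{\omega_\nu}$. Here $M_\nu=\Phi^{-1}(\nu)/T$ is the reduced orbifold, and $\kappa_\nu$ and $\omega_\nu$ are the induced classes.

\subsection{Chern numbers}
Take $X=X_{\lambda_1}\times\dots\times X_{\lambda_n}$. For a regular value $\nu\in C$, the orbifold
$$M_\nu=\{(A_1,\dots,A_n)\in X:\ A_1+\dots+A_n=\nu\}/T$$
is the space of solutions of Horn's problem. If nonempty, it has complex dimension $d=(n-1)N-r$.

\begin{theorem}\label{chern}
For $0\le j\le d$, the density of $|W|^{n-1}m^{(r+j)}$ at a regular value $\nu\in C$ is
$$\frac1{j!}\int_{M_\nu}\omega_\nu^{\,j}\ c_{d-j}(M_\nu).$$
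\end{theorem}
Proof. For a complex vector bundle $F$ of rank $p$, put $c_\tau(F)=\sum_i\tau^{p-i}c_i(F)$, taken equivariantly when a group acts. At the fixed point $w\lambda$ of $X_\lambda$, the class $c_\tau(TX_\lambda)$ restricts to $b(w^{-1}z)$, and the Euler class is $\pi(w^{-1}z)$. The localization formula gives
$$\int_{X_\lambda}c_\tau(TX_\lambda)\,e^{\omega+(\Phi,z)}=|W|\,\varphi_z(\lambda).$$
Take the product over $\lambda_1,\dots,\lambda_n$. By (a), the distribution of Lemma \ref{D} is $\mathrm{DH}_Y(c_\tau(TX)|_Y)$ on $C$.

The symplectic normal bundle of $Y$ in $X$ is the trivial bundle with fibre $\mathfrak k/\mathfrak t$. At a point over $\nu$, its symplectic form is that of $X_\nu$ at $\nu$. Therefore $c_\tau(TX)|_Y=b(z)\,c_\tau(TY)$, and Lemma \ref{D} becomes
$$b(-\partial)\Bigl(|W|^{n-1}m-\mathrm{DH}_Y\bigl(c_\tau(TY)\bigr)\Bigr)=0\qquad\text{on }C.$$
The expression in parentheses is a polynomial in $\tau$, and $b(-\partial)$ is monic in $\tau$. Looking at the leading coefficient shows that this expression is zero.

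On $\Phi^{-1}(\nu)$, the bundle $TY$ is the sum of the pullback of $TM_\nu$ and a trivial bundle of rank $r$. By (b), the density of $|W|^{n-1}m$ at $\nu$ is thus $\tau^r\int_{M_\nu}c_\tau(TM_\nu)e^{\omega_\nu}$. It remains to take the coefficient of $\tau^{r+j}$. \fin

\begin{cor}\label{count}
All the Chern numbers $\int_{M_\nu}\omega_\nu^{\,j}\,c_{d-j}(M_\nu)$ are nonnegative. For generic $\nu$, the orbifold Euler characteristic of $M_\nu$ is
\begin{equation}\label{chi}
\int_{M_\nu}c_d(M_\nu)=\sum\frac1{[\,Q:\mathbb Z\gamma_1+\dots+\mathbb Z\gamma_r\,]},
\end{equation}
where the sum is over the trajectories with $r$ folds which end at $\nu$. In type $A$, the Euler characteristic of $M_\nu$ is the number of these trajectories.
\end{cor}
Proof. The measures $m^{(k)}$ are positive, and (\ref{chi}) follows from Proposition \ref{euler}. In type $A$, any $r$ independent roots generate $Q$. The stabilizers are connected in that case, so $M_\nu$ is a manifold. \fin

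\begin{remark}
Take type $A_2$ and $n=2$, with $\lambda_1$ far from the walls and $W\lambda_2$ a regular hexagon. There are eight sequences of three velocities linked by two folds. They span eight triangles, which form two tilings of the hexagon. So a generic point is reached by two trajectories, in agreement with the fact that $M_\nu$ is a sphere.

For a non-crystallographic group the space $M_\nu$ does not exist. Proposition \ref{euler} shows that the analogues of its Chern numbers still do. They are nonnegative, and polynomial between the expected walls.
\end{remark}

\subsection{A remark on saturation}\label{sat}
The saturation conjecture \cite{km} asserts that, for a simply laced group, the necessary congruence and the solvability of Horn's problem imply that the corresponding tensor multiplicity is nonzero. It is proved in type $A$ in \cite{kt} and in type $D$ in \cite{spin}. The latter proof starts from a path whose folds form a basis of $V$, and the difficulty is that this basis need not generate $Q$. Formula (\ref{chi}) shows that the number of such paths, weighted by the inverse of the index, is a topological invariant. One may ask whether, in simply laced type, the sum (\ref{chi}) has a term of index one whenever $M_\nu$ is nonempty. We have not been able to decide this.

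\section{Brownian motion}

\subsection{The diffusion of the Bose gas}
We return to an arbitrary finite Coxeter group and arbitrary $c\ge0$. Let
$$Z_t=x+\beta_t+\sum_iL^i_t\,\alpha_i$$
be Brownian motion in $\oC$ with normal reflection \cite{tanaka}. Here $\beta$ is a Brownian motion, and $L^i$ increases only on the $i$th wall. The process $Z$ has the law of $(x+\beta_t)^+$, so it has Gaussian tails. Put $L_t=\sum_ic_{\alpha_i}L^i_t$. By It\^o's formula and (\ref{robin}), the process $e^{-L_t-t(z,z)/2}\varphi_z(Z_t)$ is a martingale.

Let $\Lambda$ be the continuous Markov process obtained by weighting $Z$ with this martingale at $z=0$. Its transition kernel is
$$P_tf(x)=\varphi_0(x)^{-1}\,\mathbb E_x\bigl[e^{-L_t}\varphi_0(Z_t)f(Z_t)\bigr],$$
and it satisfies
\begin{equation}\label{eigen}
P_t\psi_z=e^{t(z,z)/2}\psi_z.
\end{equation}
For $c=0$ this is reflected Brownian motion. The case $c=\infty$ corresponds to the Brownian motion in the chamber of \cite{bbo}.

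\subsection{The coupling}
\begin{theorem}
({\it i}) One has $P_t(x,\cdot)=\delta_x*P_t(0,\cdot)$.

({\it ii}) One can construct the process $\Lambda$, started at $0$, together with a process $B$ which is a Brownian motion in $V$ for their joint filtration, so that the law of $B_t$ given $(\Lambda_s)_{s\le t}$ is $Q_{\Lambda_t}$ for every $t$.
\end{theorem}
Proof. Both measures in ({\it i}) have all exponential moments. By (\ref{eigen}) and Corollary \ref{conv}, they give the same integral to each $\psi_z$. So they are equal, by Lemma \ref{unique}.

For ({\it ii}) we use the construction of Diaconis and Fill \cite{df}. Let $g_h$ be the centred Gaussian law with covariance $hI$. Taking Laplace transforms in (\ref{eigen}) shows that $\int P_h(x,dy)\,Q_y$ is the ordinary convolution $Q_x\star g_h$. So there is a Markov kernel $\Gamma$ such that
$$P_h(x,dy)\,Q_y(du)=(Q_x\star g_h)(du)\,\Gamma(x,u;dy).$$
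Start from $\Lambda_0=B_0=0$. At each step, obtain $B_{t+h}$ by adding to $B_t$ an independent variable with law $g_h$, and then draw $\Lambda_{t+h}$ from $\Gamma(\Lambda_t,B_{t+h};\cdot)$. By induction, $(\Lambda_{kh})$ is a Markov chain with kernel $P_h$, and the law of $B_{kh}$ given $\Lambda_0,\dots,\Lambda_{kh}$ is $Q_{\Lambda_{kh}}$.

Interpolate linearly and let $h=2^{-p}\to0$. The two marginal laws converge to those of $\Lambda$ and of Brownian motion, so the pairs are tight. Take a limit point. At dyadic times, the increments of $B$ remain independent of the past of the pair. For bounded continuous $F$, $y\in V$ and dyadic times $s_1,\dots,s_l\le t$, the identity
$$\mathbb E\bigl[e^{i(y,B_t)}F(\Lambda_{s_1},\dots,\Lambda_{s_l})\bigr]=\mathbb E\bigl[\psi_{iy}(\Lambda_t)F(\Lambda_{s_1},\dots,\Lambda_{s_l})\bigr]$$
also passes to the limit, since $\psi_{iy}$ is bounded and continuous. Both properties extend to all times by continuity of the paths. \fin

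Thus, given the past of $\Lambda$, the Brownian motion is distributed as the endpoint of a folded path of shape $\Lambda_t$. For $c=\infty$ the measure $Q_x$ becomes the Duistermaat--Heckman measure. In that case $\Lambda=\mathcal P_{w_0}B$ realizes the coupling without additional randomness \cite{bbo,bbo2}.

\section{Appendix. Proof of Lemma \ref{unique}}

By (\ref{laplace}), the signed measure $\int E_x\,m(dx)$ has zero Laplace transform, so it vanishes. Write $E_x=E_x^0+E_x'$, where $E_x^0$ comes from the paths with no fold. The restriction of $E_x^0$ to $\oC$ is $\delta_x/|Wx|$. Therefore, on $\oC$,
\begin{equation}\label{dom}
|m|\le|W|\int E'_x\,|m|(dx).
\end{equation}
Fix $\rho\in C$. The endpoint of a folded path of shape $x$ is
$$y=v_k-\sum_{j=1}^kt_j\,|(\beta_j^\vee,v_{j-1})|\,\beta_j,$$
and $(\rho,v_k)\le(\rho,x)$. Let $\theta>0$. Extending the integration over each $t_j$ to $(0,\infty)$, we get
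$$\int e^{\theta(\rho,y)}E'_x(dy)\le e^{\theta(\rho,x)}\sum_{k=1}^N\Bigl(\frac S\theta\Bigr)^k,\qquad S=\sum_{\beta\in R_+}\frac{c_\beta}{(\rho,\beta)}.$$
Choose $\theta$ so large that the sum over $k$ is less than $1/(2|W|)$. Integrating $e^{\theta(\rho,\cdot)}$ in (\ref{dom}) shows that the finite number $\int e^{\theta(\rho,x)}|m|(dx)$ is at most half of itself. Hence $m=0$. \fin

\end{document}
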